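\documentclass[11pt]{article}
\usepackage{times,fullpage,booktabs,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dhel}{d_{\mathrm H}}
\newcommand{\dchi}{d_{\chi^2}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}

\title{Testing Product Distributions: A Shorter Route}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \emph{tolerant identity testing} of product distributions over $\Sigma^n$. Bhattacharyya, Gayen, Kandasamy and Vinodchandran (ALT 2021) proved that $O(\sqrt{n|\Sigma|}/\eps^2)$ samples suffice to tell $\dchi(P,Q)\le\eps^2/9$ from $\sqrt2\,\dhel(P,Q)>\eps$, and that this is optimal. We give short, self-contained proofs of both statements. The tester computes one weighted inner product of two empirical histograms. Its mean is controlled by a one-line scalar inequality, and its variance by conditioning on one of the histograms. The samples are not perturbed or Poissonized, and rare symbols get no separate treatment. The lower bound is a direct second-moment calculation.
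\end{abstract}

\section{Introduction}

The aim of this note is to give a short proof of the optimal sample bound for tolerant identity testing of \emph{product distributions}.

An \emph{identity tester} knows a distribution $Q$, draws samples from an unknown distribution $P$, and must decide whether $P$ equals $Q$ or is $\eps$-far from it. For total variation distance on a domain of size $N$, the cost is $\Theta(\sqrt N/\eps^2)$ samples \citep{Pan08,VV14}. On $\Sigma^n$ this is exponential in $n$, but it becomes sublinear in $n$ if both distributions have independent coordinates \citep{CDKS17,DP17}.

Since a model rarely fits its data exactly, one also wants the tester to be \emph{tolerant}, that is, to accept every $P$ that is close enough to $Q$. \citet{BGKV21} showed that, for product distributions over any alphabet, tolerance in $\chi^2$ distance is free, even if all distributions far in Hellinger distance must be rejected. The sample complexity is $\Theta(\sqrt{n|\Sigma|}/\eps^2)$. This is the result we reprove.

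\subsection{Our Contributions}

We prove the identity testing theorem of \citet[Theorem 2.3]{BGKV21} with the same thresholds, sample bound and running time. We also prove the matching lower bound (their Theorem 2.5). Their other results, which concern closeness testing, stronger forms of tolerance and Bayes nets, are not treated here. Our proofs invoke no earlier testing theorem. Table~\ref{tab:compare} shows which steps have been replaced.

\begin{table}[h]
\centering\small
\caption{The original argument and the present one.}\label{tab:compare}
\begin{tabular}{p{2.6cm}p{6.4cm}p{5.6cm}}
\toprule
 & \citet{BGKV21} & This note\\
\midrule
Rare symbols & Add noise to $P$ and $Q$, bound how far each moves, apply the triangle inequality & Add a constant to the denominators (Lemma~\ref{lem:gap})\\
\addlinespace
Dependent counts & Poissonize each coordinate, then bound the random sample size & No step needed\\
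\addlinespace
Variance & Expand Poisson moments up to order four & Use the variance of a linear statistic twice (Lemma~\ref{lem:var})\\
\addlinespace
Lower bound & Pass to Bernoulli products, compare KL divergences, evaluate binomial sums & Take one second moment on the original domain (Claim~\ref{cl:near})\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection*{Upper bound}
Let $p,q$ list the marginal probabilities of $P,Q$, and let $\hat p,\tilde p$ be the empirical versions of $p$ from two independent batches of samples. The tester compares
\[
T=\sum_a\frac{(\hat p_a-q_a)(\tilde p_a-q_a)}{q_a+\tau}
\]
with a threshold, for a small $\tau>0$. The analysis rests on two observations.
\begin{itemize}
\item[-] The quantity $\E[T]=\sum_a(p_a-q_a)^2/(q_a+\tau)$ need not approximate the $\chi^2$ distance. It only has to lie between the two distances in the problem, and it does so term by term, up to an additive $\tau$.
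\item[-] Once one batch is fixed, $T$ is a sum of independent terms, one for each coordinate of each sample in the other batch. So we never need the joint distribution of the counts.
\end{itemize}

\subsubsection*{Lower bound}
We keep the hard distributions of \citet{BGKV21}, extended to odd alphabet sizes. Both their distance from uniform and their indistinguishability come from expectations that factor over the coordinates.

\subsection{Related Work}

For unstructured distributions, $\chi^2$ tolerance goes back to \citet{ADK15}. \citet{DKW18} obtained the Hellinger guarantee by discarding light symbols and checking them with a separate test. \citet{CDKS17} and \citet{DP17} settled non-tolerant identity testing of binary product distributions. The proof of \citet{BGKV21} extends their approach and adapts the variance calculation of \citet{ADK15}. Its lower bound builds on \citet{DDK18}.

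The closest later work we know is that of \citet[Theorem 2.2 and Appendix A]{DFMO25}, who improve on \citet{GPSV23}. They test the average of many distributions from two samples of each, without Poissonization. Their result applies to product distributions if one regards $(i,X_i)$ as a sample from a source on $[n]\times\Sigma$. They estimate the $\chi^2$ distance itself, so their bound depends on the smallest reference probability, and the Hellinger guarantee takes a further step. The argument below needs neither that step nor the reduction. We do follow them in bounding the standard deviation by a small multiple of the mean plus the threshold.

The ingredients of our statistic have precedents. Weighted inner products of two half-samples are used by \citet{CC22}, in particular for Bernoulli products. \citet{BW19} and \citet{Kim18} keep $\chi^2$ denominators away from zero when testing in total variation. For independence testing, \citet[Proposition 5.4]{Sve26} compares a regularized quadratic form with Hellinger distance; Lemma~\ref{lem:gap} is an elementary relative of that comparison. Our contribution is the short analysis that combining these devices allows.

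In the lower bound, the paired perturbations are due to \citet{Pan08}, and the second-moment method is Ingster's \citep[see][]{IS03}. Up to constants, Claim~\ref{cl:far} is a special case of a theorem of \citet{Kon24}. We prove it with a Riesz product, a classical tool of harmonic analysis. \citet{Smi26} uses a related Fourier argument for Bernoulli products.

\section{Preliminaries and Formal Statements of Results}

Throughout, $\ell=|\Sigma|$. We use the conventions $0/0=0$ and $t/0=\infty$ for $t>0$. Arithmetic operations take unit time.

\begin{definition}
For distributions $P,Q$ on a finite set, $\dtv(P,Q)=\frac12\sum_x|P(x)-Q(x)|$ and
\begin{align*}
\dhel^2(P,Q)&=\frac12\sum_x\Big(\sqrt{P(x)}-\sqrt{Q(x)}\Big)^2=1-\sum_x\sqrt{P(x)Q(x)},\\
\dchi(P,Q)&=\sum_x\frac{(P(x)-Q(x))^2}{Q(x)}=\sum_x\frac{P(x)^2}{Q(x)}-1.
\end{align*}
\end{definition}

The Cauchy--Schwarz inequality gives $\dtv\le\sqrt2\,\dhel$ and $\dtv\le\frac12\sqrt{\dchi}$.

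\subsection{Formal Statements of Main Results}

\begin{theorem}[$\dchi$-versus-$\dhel$ identity tester]\label{thm:upper}
Let $P=\prod_{i=1}^nP_i$ and $Q=\prod_{i=1}^nQ_i$ be product distributions over $\Sigma^n$, and let $0<\eps\le\sqrt2$. Given $Q$ and $O(\sqrt{n\ell}/\eps^2)$ samples from $P$, Algorithm~\ref{alg} runs in time $O(n\ell+n^{3/2}\sqrt\ell/\eps^2)$. With probability at least $2/3$, it answers `yes' if $\dchi(P,Q)\le\eps^2/9$ and `no' if $\sqrt2\,\dhel(P,Q)>\eps$.
\end{theorem}

For $\eps>\sqrt2$ there are no `no' instances, so this covers every $\eps$.

\begin{theorem}[Uniformity testing lower bound]\label{thm:lower}
Let $n\ge1$, $\ell\ge2$ and $0<\eps\le1/6$, and let $U$ be uniform over $[\ell]^n$. Suppose a tester accepts $U$ with probability at least $2/3$, and rejects each product distribution $P$ with $\dtv(P,U)>\eps$ with probability at least $2/3$. Then it uses more than $\sqrt{n\ell}/(60\eps^2)$ samples.
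\end{theorem}

A constant upper limit on $\eps$ is implicit in the original statement and cannot be avoided: for $n=1$ and $\ell=2$, no distribution is more than $1/2$ away from $U$. Since $\dtv\le\sqrt2\,\dhel$, Theorem~\ref{thm:lower} shows that the sample bound of Theorem~\ref{thm:upper} is optimal.

\section{An Efficient $\dchi$-vs-$\dhel$ Tolerant Identity Tester}

We begin with the standard passage from a product distribution to its marginals.

\begin{fact}\label{fact:prod}
$\sum_i\dchi(P_i,Q_i)\le\dchi(P,Q)$ and $\dhel^2(P,Q)\le\sum_i\dhel^2(P_i,Q_i)$.
\end{fact}
\begin{proof}
The sums $1+\dchi=\sum_xP(x)^2/Q(x)$ and $1-\dhel^2=\sum_x\sqrt{P(x)Q(x)}$ factor over the coordinates. Now use $\prod_i(1+t_i)\ge1+\sum_it_i$, which holds if all $t_i\ge0$ or all $t_i\in[-1,0]$.
\end{proof}

Let $a=(i,j)$ range over the $K=n\ell$ elements of $[n]\times\Sigma$, and write $p_a=P_i(j)$ and $q_a=Q_i(j)$. Define
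\[
\tau=\frac{\eps^2}{2K},\qquad w_a=q_a+\tau,\qquad \delta_a=\frac{(p_a-q_a)^2}{w_a},\qquad D=\sum_a\delta_a .
\]
The number $D$ separates the `yes' instances from the `no' instances.

\begin{lemma}\label{lem:gap}
$2\dhel^2(P,Q)-\eps^2/2\le D\le\dchi(P,Q)$.
\end{lemma}
\begin{proof}
Fix $a$, and let $u=(\sqrt{p_a}-\sqrt{q_a})^2$ and $v=(\sqrt{p_a}+\sqrt{q_a})^2$. Then $uv=(p_a-q_a)^2$, and both $q_a$ and $u$ are at most $v$. Hence
\[
\frac{(p_a-q_a)^2}{q_a}\;\ge\;\delta_a\;\ge\;\frac{uv}{v+\tau}\;=\;u-\frac{\tau u}{v+\tau}\;\ge\;u-\tau .
\]
Sum over $a$ and apply Fact~\ref{fact:prod}.
\end{proof}

To estimate $D$, draw two independent batches of $m$ samples from $P$. For $a=(i,j)$, let $\hat p_a$ and $\tilde p_a$ be the fractions of samples in the first and second batch whose $i$-th coordinate is $j$. Set
\begin{equation}\label{eq:T}
T=\sum_a\frac{(\hat p_a-q_a)(\tilde p_a-q_a)}{w_a}.
\end{equation}

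\begin{lemma}\label{lem:var}
$\E[T]=D$. If $m\ge1000\sqrt K/\eps^2$, then $\Var[T]\le(D+\eps^2)^2/200$.
\end{lemma}
\begin{proof}
The mean is $D$ because $\hat p$ and $\tilde p$ are independent and each has mean $p$.

For a fixed vector $f$, the quantity $m\sum_af_a\hat p_a$ is a sum of $mn$ independent terms $f_{(i,X_i)}$, one for each sample $X$ and coordinate $i$. Bounding the variance of each term by its second moment gives
\begin{equation}\label{eq:lin}
\Var\Big[\sum_af_a\hat p_a\Big]\le\frac1m\sum_ap_af_a^2 ,
\end{equation}
and the same holds for $\tilde p$.

Let $f_a=(\tilde p_a-q_a)/w_a$ and $r_a=p_a/(mw_a)$. Then $(\E f_a)^2=\delta_a/w_a$, and $\Var[f_a]\le r_a/w_a$ because $\Var[\tilde p_a]\le p_a/m$. Given $\tilde p$, the statistic $T$ is affine in $\hat p$ with coefficients $f_a$. Its conditional mean $\E[T\mid\tilde p]$ is affine in $\tilde p$ with coefficients $\E f_a$. So \eqref{eq:lin} applies to both terms in the law of total variance:
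\begin{equation}\label{eq:var}
\Var[T]\le\frac1m\sum_ap_a\Big(\E[f_a^2]+(\E f_a)^2\Big)\le\sum_ar_a(r_a+2\delta_a)\le\|r\|_2^2+2D\|r\|_2 .
\end{equation}
Since $w_a\ge q_a$ and $w_a\ge\tau$, we have $mr_a\le1+|p_a-q_a|/w_a\le1+\sqrt{\delta_a/\tau}$. The triangle inequality and $\sqrt{2D}/\eps\le\frac12+D/\eps^2$ now give
\[
\|r\|_2\le\frac{\sqrt K+\sqrt{D/\tau}}m=\frac{\sqrt K}m\Big(1+\frac{\sqrt{2D}}\eps\Big)\le\frac{2\sqrt K}{m\eps^2}(D+\eps^2)\le\frac{D+\eps^2}{500}.
\]
Substituting into \eqref{eq:var} finishes the proof, as $500^{-2}+2/500<1/200$.
\end{proof}

\begin{algorithm}[h]
\caption{Given $Q$, $\eps$ and samples from $P$, decide between $\dchi(P,Q)\le\eps^2/9$ (`yes') and $\sqrt2\,\dhel(P,Q)>\eps$ (`no').}\label{alg}
Draw two batches of $m=\lceil1000\sqrt{n\ell}/\eps^2\rceil$ samples from $P$\;
Compute the frequencies $\hat p,\tilde p$ and the statistic $T$ of \eqref{eq:T}\;
Answer `yes' if $T\le\eps^2/4$, and `no' otherwise\;
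\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:var} and Chebyshev's inequality, $|T-D|\le(D+\eps^2)/8$ except with probability $64/200<1/3$. Assume that this bound holds, and apply Lemma~\ref{lem:gap}.
\begin{itemize}
\item[-] If $\dchi(P,Q)\le\eps^2/9$, then $D\le\eps^2/9$, so $T\le(9D+\eps^2)/8\le\eps^2/4$.
\item[-] If $\sqrt2\,\dhel(P,Q)>\eps$, then $D>\eps^2/2$, so $T\ge(7D-\eps^2)/8>\eps^2/4$.
\end{itemize}
The algorithm uses $2m=O(\sqrt{n\ell}/\eps^2)$ samples. It reads each one once and then adds up $n\ell$ terms, so it takes time $O(n\ell+nm)=O(n\ell+n^{3/2}\sqrt\ell/\eps^2)$.
\end{proof}

\section{Lower Bound for General Alphabets}

This section proves Theorem~\ref{thm:lower}. Let $k=\lfloor\ell/2\rfloor$ and $\theta=2k/\ell\ge2/3$, and put
\[
\gamma=\frac{4\eps}{\theta\sqrt n}\le\frac{6\eps}{\sqrt n}\le1 .
\]
For $z\in\{\pm1\}^{n\times k}$, define $s_i:[\ell]\to\{-1,0,1\}$ by $s_i(2j-1)=z_{ij}$ and $s_i(2j)=-z_{ij}$ for $j\le k$, with $s_i(\ell)=0$ if $\ell$ is odd. Under $U$, the variables $s_i(x_i)$ are independent, with mean $0$ and second moment $\theta$. The hard instances are the product distributions
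\[
P_z(x)=U(x)L_z(x),\qquad L_z(x)=\prod_{i=1}^n\big(1+\gamma s_i(x_i)\big).
\]
We first check that all of them must be rejected.

\begin{claim}\label{cl:far}
$\dtv(P_z,U)>\eps$ for every $z$.
\end{claim}
\begin{proof}
Write $\iota=\sqrt{-1}$ and let $g(x)=\prod_i(1+\iota s_i(x_i)/\sqrt n)$. Then $|g|\le(1+1/n)^{n/2}\le\sqrt e$. By independence, $\E_U[g]=1$ and
\[
\E_{P_z}[g]=\E_U[L_zg]=(1+\iota\gamma\theta/\sqrt n)^n=(1+4\iota\eps/n)^n .
\]
Since $4\eps\le2/3$, the binomial expansion of the imaginary part is an alternating sum with decreasing terms. It is therefore at least $4\eps-(4\eps)^3/6>3.5\eps$. Hence
\[
2\sqrt e\,\dtv(P_z,U)\ge\big|\E_{P_z}[g]-\E_U[g]\big|>3.5\eps,
\]
and $2\sqrt e<3.5$.
\end{proof}

Next, let $M$ be the law of $m$ independent samples from $P_z$, where $z$ is chosen once, uniformly at random.

\begin{claim}\label{cl:near}
$1+\dchi(M,U^{\otimes m})\le\exp\big(6^4m^2\eps^4/(n\ell)\big)$.
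\end{claim}
\begin{proof}
For any $z,z'$, independence of the coordinates gives
\[
\E_U[L_zL_{z'}]=\prod_{i=1}^n\Big(1+\frac{2\gamma^2}\ell\sum_{j=1}^kz_{ij}z'_{ij}\Big)\le\exp\Big(\frac{2\gamma^2}\ell\sum_{i,j}z_{ij}z'_{ij}\Big),
\]
where the inequality holds because every factor is non-negative. If $z,z'$ are independent and uniform, the $nk$ products $z_{ij}z'_{ij}$ are independent uniform signs. Expanding the square of the density of $M$, we obtain
\[
1+\dchi(M,U^{\otimes m})=\E_{z,z'}\Big[\big(\E_U[L_zL_{z'}]\big)^m\Big]\le\cosh\Big(\frac{2m\gamma^2}\ell\Big)^{nk}\le\exp\Big(\frac{nm^2\gamma^4}\ell\Big).
\]
The last step uses $\cosh t\le e^{t^2/2}$ and $k\le\ell/2$. Finally, $\gamma^4\le6^4\eps^4/n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose the tester uses $m$ samples. It accepts with probability at least $2/3$ under $U^{\otimes m}$ and, by Claim~\ref{cl:far}, with probability at most $1/3$ under $M$. Thus $\dtv(M,U^{\otimes m})\ge1/3$, which forces $\dchi(M,U^{\otimes m})\ge4/9$. If $m\le\sqrt{n\ell}/(60\eps^2)$, however, Claim~\ref{cl:near} gives $\dchi(M,U^{\otimes m})\le e^{0.36}-1<4/9$, a contradiction.
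\end{proof}

\end{document}
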